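\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corr}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{exam}{Example}
\newtheorem{rem}{Remark}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\cH}{\mathcal H}
\newcommand{\fs}{\mathfrak s}
\newcommand{\md}{\min\deg}
\newcommand{\Md}{\max\deg}
\newcommand{\mcf}{\min\operatorname{cf}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\title{\large\bf ON POLYNOMIALS AND SURFACES OF CYCLE-POSITIVE LINKS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Stoimenow proved that the Jones polynomial of an almost positive knot starts with the term $t^g$, where $g$ is the genus, and obtained the analogue for links. We prove this for every non-split strongly quasipositive link with a canonical Seifert surface of minimal genus, and determine the next coefficient as well. The result lifts to Khovanov homology, where it has a converse: a connected canonical surface $F$ is quasipositive if and only if the homology of its boundary vanishes in all quantum degrees below $-\chi(F)$. We then show that all almost positive links, and more generally all weakly successively almost positive links, bound quasipositive canonical surfaces. In particular they are strongly quasipositive, and their genus and canonical genus agree.
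\end{abstract}

\section{Introduction}

An oriented link diagram is \emph{positive} if it has no negative crossing, and \emph{almost positive} if it has one. It is \emph{weakly successively almost positive} (w.s.a.p.) if all its negative crossings lie on a single overarc \cite{IS}. We call it \emph{cycle-positive} if every cycle of its Seifert graph contains more positive than negative crossings. The same words are used for links having such diagrams. Feller, Lewark and Lobb \cite{FLL} showed that the cycle-positive diagrams are those whose canonical Seifert surface is quasipositive.

For non-split links we will have
\begin{equation}\label{hie}
\{\text{positive or almost positive}\}\subset\{\text{w.s.a.p.}\}\subset\{\text{cycle-positive}\}\subset\{\text{strongly quasipositive}\}.
\end{equation}
The middle inclusion is one of our results. The cycle-positive links are precisely the strongly quasipositive links whose maximal Euler characteristic $\chi(L)$ is attained by a canonical surface \cite{FLL,St3}.

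Let $V$ be the Jones polynomial and $n(L)$ the number of components of $L$. A non-split positive link satisfies
\begin{equation}\label{main}
\md V_L=\frac{1-\chi(L)}2,\qquad \mcf V_L=(-1)^{n(L)-1},
\end{equation}
see \cite{Fi,LT}. The main theorem of Stoimenow's paper \cite[Theorem 5]{St} is that \eqref{main} holds for almost positive links. The same paper shows that it fails for some strongly quasipositive knots.

Later work has enlarged the class of almost positive links by placing several negative crossings on one overarc. Ito \cite{Ito} treated the ``good successively almost positive'' diagrams. He proved that their links are strongly quasipositive, and determined the minimal $v$-degree and maximal $z$-degree of their skein polynomials. Ito and Stoimenow \cite{IS} studied all w.s.a.p.\ links. Their strongest results on polynomials \cite[\S8]{IS} assume in addition that the Bennequin inequality is sharp for the link, a condition now known to be equivalent to strong quasipositivity \cite{IiS}. They defer the study of this hypothesis to a sequel, which we have not seen. In Khovanov homology, the lowest degrees of positive links were described in \cite{Kh2}. Borodzik and Manikandan \cite{BM} recently proved vanishing in negative homological degrees for closures of almost positive braids and of strongly quasipositive braids of span at most two.

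In this paper we prove \eqref{main} for all non-split cycle-positive links, with no restriction on the number or position of the negative crossings, and give a formula for the second coefficient (Theorem \ref{thV}). The skein polynomial equalities of \cite{St,Ito} extend to the same class (Corollary \ref{corP}). Next we lift \eqref{main} to integral Khovanov homology (Theorem \ref{thKh}). At this level the hypothesis is exactly right: for a connected diagram $D$ of $L$, the lowest quantum degree of $\Kh(L)$ equals $-\chi(D)$ if and only if $D$ is cycle-positive (Theorem \ref{theq}).

Finally we prove the middle inclusion in \eqref{hie} (Theorem \ref{thW}). Thus our results contain Stoimenow's theorem, and the extra hypothesis in \cite{IS} always holds. It also follows that every almost positive knot has a diagram of minimal genus, which was left open in \cite{St}. The last section gives examples showing that the last two inclusions in \eqref{hie} are strict and that the natural further extensions fail.

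Statements in \cite{St} are cited by their numbers in the arXiv version.

\section{Preliminaries}

\subsubsection*{Signed graphs}

Graphs may have loops and multiple edges, and each edge has a sign $\pm1$. A cycle has no repeated vertices; a loop or a pair of parallel edges is a cycle. For a set $H$ of edges, regarded as a subgraph, the \emph{weight} $w(H)$ is the sum of its signs and $b_1(H)$ is its first Betti number. Put
\[
\eps(H)=w(H)-b_1(H).
\]
The set $H$ is \emph{bridgeless} if each of its edges lies on a cycle in $H$. This includes $H=\varnothing$. For a signed graph $G$ define
\[
\mu(G)=\min_H\eps(H),\qquad \nu(G)=\min_H w(H),
\]
where $H$ runs over the bridgeless edge sets. Then $\mu(G)\le\nu(G)\le0$.

\subsubsection*{Link diagrams}

A \emph{state} $S$ of a diagram $D$ is a choice of an $A$- or $B$-splitting at each crossing. It consists of $|S|$ disjoint circles, and we mark the place of each crossing by a short segment, its \emph{trace}. The graph $G_S$ has the circles as vertices and the traces as edges. An edge is positive for an $A$-splitting and negative for a $B$-splitting. The components of $G_S$ correspond to the connected components of $D$.

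The oriented smoothing is the $A$-splitting at a positive crossing and the $B$-splitting at a negative one. Smoothing all crossings gives the \emph{Seifert state}, whose graph is the \emph{Seifert graph} $\Gamma(D)$. This graph is bipartite. So if $D$ is cycle-positive, every cycle of $\Gamma(D)$ has weight at least $2$.

We write $s(D)$ for the number of Seifert circles and $c_\pm(D)$ for the numbers of positive and negative crossings, and put
\[
c(D)=c_+(D)+c_-(D),\qquad w(D)=c_+(D)-c_-(D),\qquad \chi(D)=s(D)-c(D).
\]
If $D$ is a connected diagram of $L$, then $1-\chi(D)=b_1(\Gamma(D))$, and this number has the parity of $n(L)-1$.

An \emph{overarc} is an arc of $D$ which is the upper strand at each crossing it meets. It can be replaced, without changing the link, by any simple arc with the same endpoints drawn over the rest of the diagram. The same holds for \emph{underarcs}.

\subsubsection*{Link surfaces}

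Seifert surfaces have no closed components, and $\chi(L)$ is their maximal Euler characteristic. The \emph{canonical surface} of $D$ is the one given by Seifert's algorithm, and has Euler characteristic $\chi(D)$. We write $\tilde\chi(L)$ for the maximum of $\chi(D)$ over all diagrams of $L$.

A link is \emph{strongly quasipositive} if it is the closure of a product of positive embedded bands in a braid group. The associated surface of disks and bands, and any surface isotopic to it, is called \emph{quasipositive}. By Bennequin's inequality \cite{Be} such a surface realizes $\chi(L)$. Hence a strongly quasipositive link has a closed braid diagram $D^*$ with
\begin{equation}\label{sharp}
w(D^*)-s(D^*)=-\chi(L).
\end{equation}

We use \cite[Theorem B]{FLL}: \emph{the canonical surface of $D$ is quasipositive if and only if $D$ is cycle-positive.} In particular $\chi(D)=\chi(L)$ for a cycle-positive diagram $D$ of $L$.

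\subsubsection*{Link polynomials}

The skein polynomial $P(v,z)$ is $1$ on the unknot and satisfies $v^{-1}P_+-vP_-=zP_0$. The Jones polynomial is $V(t)=P(t,t^{1/2}-t^{-1/2})$, and $\mcf V$ is its coefficient in degree $\md V$. Morton's inequalities \cite{Mo} state that for every diagram $D$ of $L$,
\begin{equation}\label{morton}
\md_vP_L\ge w(D)-s(D)+1,\qquad \Md_zP_L\le1-\chi(D).
\end{equation}

For a set $X$ of crossings, let $S_X$ be the state which differs from the Seifert state exactly at $X$. With $q=-t^{1/2}$, Kauffman's state sum \cite{Ka} reads
\begin{equation}\label{kauf}
(q+q^{-1})\,V_L=q^{w(D)}\sum_X(-q)^{w(X)}(q+q^{-1})^{|S_X|}.
\end{equation}

\subsubsection*{Khovanov homology}

We use unreduced integral homology \cite{Kh1,BN}. Let $\cH^{i,j}(D)$ be the homology of the cube of states before the overall degree shift. It needs no orientation of $D$. A state $T$ with $r$ splittings of type $B$ contributes generators with $i=r$ and $j\ge r-|T|$. The link invariant is
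\begin{equation}\label{shift}
\Kh^{i,j}(L)=\cH^{\,i+c_-,\;j-c_++2c_-}(D),
\end{equation}
and its graded Euler characteristic is \eqref{kauf}. If $D_A$ and $D_B$ arise by splitting one crossing of $D$, there is an exact sequence
\begin{equation}\label{les}
\cH^{i-1,j-1}(D_B)\longrightarrow\cH^{i,j}(D)\longrightarrow\cH^{i,j}(D_A)\longrightarrow\cH^{i,j-1}(D_B).
\end{equation}

We also need the Rasmussen invariant $\fs(L)$ of a link, as defined by Beliakova and Wehrli \cite{BW}. It has the following standard properties.
\begin{itemize}
\item[(R1)] Both $\Kh^{0,\fs(L)-1}(L)$ and $\Kh^{0,\fs(L)+1}(L)$ have positive rank.
\item[(R2)] Smoothing a crossing changes $\fs$ by at most $1$.
\item[(R3)] $\fs(L)\ge w(D)-s(D)+1$ for every diagram $D$ of $L$.
\item[(R4)] The two-component unlink has $\fs=-1$.
\end{itemize}

\section{The coefficients of the Jones polynomial}

\subsection{Preparations}

The following inequality underlies all our degree estimates. It belongs to the theory of conservative weightings (compare \cite{Fr}), and its proof uses the shrinking of odd cycles familiar from matching theory.

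\begin{lemma}\label{key}
Let $H$ be a bridgeless signed graph.
\begin{itemize}
\item[(a)] If all cycles of $H$ have weight at least $1$, then $\eps(H)\ge0$.
\item[(b)] If $H$ has an edge and all its cycles have weight at least $2$, then $\eps(H)\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove both parts by induction on the number of edges. There is nothing to prove if there are none. Note that contracting edges keeps a graph bridgeless.

Suppose that all cycles have weight at least $2$. Since $H$ has a cycle, it has a positive edge $e$, and $e$ is not a loop. Every cycle of $H/e$ has weight at least $1$. The contraction lowers $w$ by one and preserves $b_1$, so $\eps(H)=\eps(H/e)+1\ge1$.

It remains to prove (a) when some cycle $C$ has weight $1$. Shrink $C$ to a vertex. This lowers both $w$ and $b_1$ by one, so $\eps(H/C)=\eps(H)$. A cycle of $H/C$ comes either from a cycle of $H$, or from a path $Q$ which meets $C$ exactly in its two distinct endpoints. These endpoints divide $C$ into two arcs whose weights add up to $1$. One of the arcs has weight at most $0$, and it forms a cycle with $Q$. Thus $w(Q)\ge1$, and the induction hypothesis applies to $H/C$.
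\end{proof}

In particular,
\begin{equation}\label{munu}
\mu(G)=\nu(G)=0\quad\text{if all cycles of $G$ have weight at least }1.
\end{equation}

Next we rearrange \eqref{kauf} so that only bridgeless subgraphs of $\Gamma(D)$ appear. For edge sets $X$ and $H$ put
\[
\beta(X)=\frac{|S_X|-s(D)+|X|}2,\qquad F_H(\lambda)=\sum_{X\subset H}(-1)^{|H\sm X|}\lambda^{\beta(X)}.
\]
When $D$ has no separating Seifert circles, $F_H$ is the flow polynomial of $H$, and the formula below is an instance of the chain polynomial expansion of Read and Whitehead \cite{RW}.

\begin{lemma}\label{exp}
For every diagram $D$ of $L$,
\begin{equation}\label{flow}
V_L(t)=\left(\frac{-t^{1/2}}{1+t}\right)^{1-\chi(D)}\sum_{H\text{ bridgeless}}(-t)^{w(H)}\,F_H(t+2+t^{-1}).
\end{equation}
Here $F_\varnothing=1$, and $F_H$ is a polynomial of degree at most $b_1(H)$. If $H$ is non-empty, bridgeless, connected and without cut vertex, then $F_H$ is monic of degree $b_1(H)$.
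\end{lemma}

\begin{proof}
Adding an edge to $X$ changes $|S_X|$ by $\pm1$, and so raises $\beta$ by $0$ or $1$. Suppose the new edge joins different components of the spanning subgraph with edge set $X$. Then it merges two circles of $S_X$, and $\beta$ does not change. Adding a spanning forest of $X$ first, we get $0\le\beta(X)\le b_1(X)$, which gives the degree bound. Also, if $e$ is a bridge of $H$, the terms of $X$ and $X\cup\{e\}$ cancel for each $X\subset H\sm\{e\}$, and $F_H=0$.

Write $u=1+t$ and $\lambda=u^2/t=t+2+t^{-1}$, so that $q+q^{-1}=u/q$. Put $a_e=-t/u$ for a positive edge and $a_e=-1/u$ for a negative one. The right side of \eqref{kauf} becomes
\[
q^{w(D)-s(D)}\,u^{s(D)}\sum_X\lambda^{\beta(X)}\prod_{e\in X}a_e.
\]
By M\"obius inversion, $\lambda^{\beta(X)}=\sum_{H\subset X}F_H(\lambda)$. Now $1+a_e$ equals $1/u$ for a positive edge and $t/u$ for a negative one. Hence for fixed $H$,
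\[
\sum_{X\supset H}\ \prod_{e\in X}a_e=\prod_{e\in H}a_e\prod_{e\notin H}(1+a_e)=t^{c_-(D)}u^{-c(D)}(-t)^{w(H)}.
\]
So the right side of \eqref{kauf} is $(q/u)^{-\chi(D)}\sum_H(-t)^{w(H)}F_H(\lambda)$. Dividing by $u/q$ gives \eqref{flow}.

For the last claim, every proper subset of a bridgeless set $H$ has smaller $b_1$. It is thus enough to show $\beta(H)=b_1(H)$. Let $H$ meet $m$ Seifert circles. At each of them all traces of $H$ are attached from the same side, since otherwise the circle would be a cut vertex. As $H$ is connected, these $m$ circles bound disjoint disks in $S^2$ whose interiors miss the traces of $H$.

The disks and the thickened traces form a connected planar surface, which has $b_1(H)+1$ boundary circles. Therefore $|S_H|=b_1(H)+1+s(D)-m$. Since $|H|=m-1+b_1(H)$, we obtain $\beta(H)=b_1(H)$.
\end{proof}

\subsection{Cycle-positive links}

\begin{defi}
A set $H$ of edges of $\Gamma(D)$ is \emph{tight} if it is bridgeless and $\eps(H)=1$.
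\end{defi}

\begin{theorem}\label{thV}
Let $L$ have a connected cycle-positive diagram $D$. Then
\[
V_L(t)=(-1)^{n(L)-1}\,t^{(1-\chi(L))/2}\,\bigl(1+at+O(t^2)\bigr),
\qquad\text{where}\quad a=\chi(L)-1+\sum_{H\text{ tight}}(-1)^{|H|}.
\]
In particular \eqref{main} holds.
\end{theorem}

\begin{proof}
By Lemma \ref{exp}, the term of $H$ in the sum \eqref{flow} contains only powers $t^k$ with $k\ge\eps(H)$. The empty set contributes $1$. By Lemma \ref{key}(b) all other bridgeless sets have $\eps(H)\ge1$, so only tight sets affect the coefficient of $t$.

The function $\eps$ is additive over the blocks of $H$, and each block of a bridgeless set is bridgeless. A tight set is therefore a single block. By the last part of Lemma \ref{exp}, it contributes $(-1)^{w(H)}t=(-1)^{|H|}t$ plus higher terms. Now expand the factor $(1+t)^{\chi(D)-1}$, and use $\chi(D)=\chi(L)$ and $1-\chi(D)\equiv n(L)-1 \pmod 2$.
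\end{proof}

\begin{rem}
If $D$ is positive, the tight sets are the sets of two or more parallel edges. A class of $k$ parallel edges contributes $\sum_{l\ge2}(-1)^l\binom kl=k-1$ to $a$. So $-a$ is the first Betti number of the graph obtained from $\Gamma(D)$ by merging parallel edges. This is \cite[Theorem 3]{St}.
\end{rem}

\subsection{The skein polynomial}

Kato \cite{Kato} expressed the coefficient of $z^{1-\chi(D)}$ in $P$, for any diagram, as an alternating sum of interior polynomials. That sum can vanish. For cycle-positive diagrams it does not, and we can identify its lowest term.

\begin{corr}\label{corP}
If $L$ has a connected cycle-positive diagram, then
\[
\md_vP_L=\Md_zP_L=1-\chi(L),
\]
and the coefficient of $(vz)^{1-\chi(L)}$ in $P_L$ is $1$.
\end{corr}

\begin{proof}
Put $N=1-\chi(L)$. Apply the first inequality in \eqref{morton} to the diagram $D^*$ of \eqref{sharp}, and the second one to the cycle-positive diagram. It follows that every monomial $v^kz^l$ of $P_L$ has $k\ge N\ge l$.

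Under the substitution giving $V$, such a monomial becomes a Laurent series starting with $(-1)^lt^{k-l/2}$. Only $k=l=N$ reaches degree $N/2$. By Theorem \ref{thV} the coefficient of this monomial is $1$, and the degree equalities follow.
\end{proof}

\section{Khovanov homology and quasipositive canonical surfaces}

\subsection{Degree estimates}

Splitting crossings leads out of the class of Seifert states, so we prove an estimate for arbitrary states.

\begin{prop}\label{bound}
Let $S$ be a state of a possibly disconnected diagram $D$, and let $G=G_S$ have $b$ negative edges. If $\cH^{i,j}(D)\ne0$, then
\[
i\ge b+\nu(G)\qquad\text{and}\qquad j\ge3b-|S|+2\mu(G).
\]
\end{prop}

\begin{proof}
We use induction on the number of crossings and distinguish three cases.

\smallskip\noindent
\emph{Case 1. $G$ has a positive edge $e$.} Apply \eqref{les} at $e$. One of the groups $\cH^{i,j}(D_A)$ and $\cH^{i-1,j-1}(D_B)$ is non-zero. The state $S$ restricts to both diagrams, still with $b$ negative edges.

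On $D_A$ the state has $|S|$ circles and graph $G\sm e$. Deleting an edge cannot lower $\mu$ or $\nu$. So the claim follows by induction if the first group is non-zero. Assume that the second one is, and let $G'$ be the graph of the state on $D_B$.

If $e$ is not a loop, this state has $|S|-1$ circles and $G'=G/e$. Let $H$ be bridgeless in $G'$. In $G$, every edge of $H$ lies on a cycle of $H\cup\{e\}$. If $e$ does too, then $H\cup\{e\}$ is bridgeless, with the same $b_1$ and with weight larger by one. Otherwise $H$ is bridgeless in $G$, with the same $b_1$ and weight. Thus $\mu(G')\ge\mu(G)-1$ and $\nu(G')\ge\nu(G)-1$. By induction,
\[
i-1\ge b+\nu(G)-1,\qquad j-1\ge3b-(|S|-1)+2\mu(G)-2,
\]
which are the required inequalities.

If $e$ is a loop, the state on $D_B$ has $|S|+1$ circles, and $G\sm e$ arises from $G'$ by identifying two vertices. Under this identification a bridgeless set stays bridgeless and keeps its weight, and its $b_1$ does not decrease. Thus $\mu(G')\ge\mu(G)$ and $\nu(G')\ge\nu(G)$. Induction gives
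\[
i-1\ge b+\nu(G),\qquad j-1\ge3b-(|S|+1)+2\mu(G),
\]
which again suffices.

\smallskip\noindent
\emph{Case 2. All edges are negative, and one of them, $e$, is a bridge.} The $B$-splitting at $e$ disconnects a component of $D$, so the crossing is nugatory. Remove it by turning over the part of $D$ on one side of it. The all-$B$ state of the new diagram $D'$ has graph $G/e$, which has the same $\mu$ and $\nu$ as $G$.

Orient $D$ arbitrarily. At a nugatory crossing the oriented smoothing is the disconnecting one, so $e$ is a negative crossing. By \eqref{shift} and the invariance of $\Kh$, we have $\cH^{i,j}(D)\cong\cH^{i-1,j-2}(D')$. Both $b$ and $|S|$ have dropped by one, so the bounds for $D'$ give those for $D$.

\smallskip\noindent
\emph{Case 3. All edges are negative, and there is no bridge.} This includes diagrams without crossings. Let $G$ have $k$ components. Taking for $H$ the set of all edges, we find
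\[
\nu(G)\le-b,\qquad \mu(G)\le-b-(b-|S|+k).
\]
So it is enough to show $i\ge0$, which is clear, and $j\ge|S|-b-2k$.

Let $T_0$ be the all-$A$ state. A state with $r$ splittings of type $B$ has at most $|T_0|+r$ circles, so every generator has $j\ge-|T_0|$. The dual state lemma \cite{Ka}, applied to each component of $D$, gives $|T_0|+|S|\le b+2k$. This finishes the proof.
\end{proof}

For the Seifert state we have $b=c_-(D)$, and \eqref{shift} gives the following.

\begin{corr}\label{corB}
For every diagram $D$ of $L$, the group $\Kh^{i,j}(L)$ vanishes unless $i\ge\nu(\Gamma(D))$ and $j\ge-\chi(D)+2\mu(\Gamma(D))$. \qed
\end{corr}

\subsection{The lowest degrees}

\begin{theorem}\label{thKh}
Let $L$ have a connected cycle-positive diagram, and write $\chi=\chi(L)$.
\begin{itemize}
\item[(a)] $\Kh^{i,j}(L)=0$ if $i<0$ or $j<-\chi$.
\item[(b)] $\Kh^{i,-\chi}(L)$ is $\Z$ for $i=0$, and vanishes for all other $i$.
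\item[(c)] $\Kh^{0,j}(L)$ is $\Z$ for $j=-\chi$ and $j=2-\chi$, and vanishes for all other $j$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $D$ be the diagram and $\Gamma=\Gamma(D)$. Part (a) follows from Corollary \ref{corB} and \eqref{munu}.

We prove (b) and (c) by induction on $b_1(\Gamma)$. If $\Gamma$ is a tree, then $L$ is the unknot, $\chi=1$, and the claims hold. Otherwise choose a positive edge $e$ on a cycle. Then $D_A$ is a connected cycle-positive diagram of a link $L_0$ with $\chi(L_0)=\chi+1$.

On $D_B$ the Seifert state of $D$ induces a state with $s(D)-1$ circles and graph $\Gamma/e$. All cycles of $\Gamma/e$ have weight at least $1$. By \eqref{munu} and Proposition \ref{bound},
\[
\cH^{i,j}(D_B)=0\quad\text{unless}\quad i\ge c_-(D)\ \text{ and }\ j\ge3c_-(D)-s(D)+1.
\]
So the middle map in \eqref{les} is an isomorphism for $j=3c_-(D)-s(D)$, and it is injective for $i=c_-(D)$. After the shift \eqref{shift}, this says that the map
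\[
\Kh^{i,j}(L)\longrightarrow\Kh^{i,j-1}(L_0)
\]
is an isomorphism for $j=-\chi$ and injective for $i=0$.

The first fact gives (b). The second shows that $\Kh^{0,j}(L)$ is a subgroup of $\Z$ for $j=-\chi,\,2-\chi$, and is zero otherwise. By (R1) both subgroups are non-zero, which gives (c).
\end{proof}

Fiedler \cite{Fi} conjectured that a band representation whose surface $F$ satisfies $2\md V=1-\chi(F)$ forces the link to be quasipositive. This was disproved in \cite{St}. We now show that the corresponding statement for Khovanov homology and canonical surfaces is true.

In the next theorem the equivalence of (a) and (b) is \cite[Theorem B]{FLL}. Their equivalence with (c) is also known \cite{FLL,St3}, and is included because our argument yields it. The new condition is (d).

\begin{theorem}\label{theq}
For a connected diagram $D$ of a link $L$, the following are equivalent.
\begin{itemize}
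\item[(a)] $D$ is cycle-positive.
\item[(b)] The canonical surface of $D$ is quasipositive.
\item[(c)] $L$ is strongly quasipositive and $\chi(D)=\chi(L)$.
\item[(d)] $\Kh^{i,j}(L)=0$ for all $i$ and all $j<-\chi(D)$.
\end{itemize}
\end{theorem}

\begin{proof}
We know that (a) and (b) are equivalent and imply (c). They imply (d) by Theorem \ref{thKh}. Suppose then that $\Gamma(D)$ has a cycle $C$ with $w(C)\le0$. We show that (c) and (d) both fail.

Extend $C$ to a connected spanning subgraph in which it is the only cycle. This subgraph has $s(D)$ edges. Smooth the other $-\chi(D)$ crossings, and call the resulting link $L'$. After removing nugatory crossings and cancelling adjacent crossings of opposite signs, we see that $L'$ bounds an unknotted annulus with $w(C)$ half-twists.

We claim that $\fs(L')=-1$. For $w(C)=0$ this is (R4). For $w(C)<0$, the mirror image of $L'$ has a connected positive diagram of Euler characteristic $0$. By Theorem \ref{thKh}(c) and mirror duality, the rational homology of $L'$ in homological degree $0$ lies in the quantum degrees $-2$ and $0$. So (R1) proves the claim.

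Now (R2) gives
\[
\fs(L)\le-1-\chi(D).
\]
By (R1), $\Kh^{0,j}(L)\ne0$ for some $j\le-2-\chi(D)$, so (d) fails. If $L$ is strongly quasipositive, then (R3) and \eqref{sharp} give $\fs(L)\ge1-\chi(L)$. Hence $\chi(L)\ge\chi(D)+2$, and (c) fails.
\end{proof}

\section{Canonical surfaces of weakly successively almost positive links}

An almost positive diagram need not be cycle-positive, since its negative crossing may be parallel to a positive one in the Seifert graph. Some almost positive knots even have no almost positive diagram of minimal genus \cite{St2}. We will obtain a diagram of minimal genus by allowing more negative crossings.

The construction draws on three earlier ideas. Deleting an overarc and smoothing what remains is Turaev's Seifert algorithm for knotoids \cite{Tu}. Laying an overarc along a Seifert circle resembles the move of Murasugi and Przytycki \cite{MP}, which is used in \cite{Ito}. Leaving selected crossings unsmoothed occurs in the generalized Seifert algorithm of \cite{FLL}.

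\begin{theorem}\label{thW}
Every w.s.a.p.\ link has a cycle-positive diagram.
\end{theorem}

\begin{proof}
Take a diagram of $L$ with an overarc containing all negative crossings, and erase this overarc. What remains is a diagram $K$ made of one arc and some closed curves, in which every crossing is positive. We recover $L$ by joining the endpoints of the arc by any simple path drawn over $K$.

\smallskip\noindent
\emph{Step 1. Choosing crossings.} Smooth all crossings of $K$. This gives disjoint circles and a simple oriented arc $\sigma$, which we parametrize by $[0,1]$.

View a smoothed crossing with both strands pointing upwards. One end of its trace is attached to the right side of the left strand; call it the \emph{$R$-end}. The other end is attached to the left side of the right strand; call it the \emph{$L$-end}. We call the crossing \emph{forward} if its $R$-end is $\sigma(a)$ and its $L$-end is $\sigma(b)$ for some $a<b$.

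Let $e_1$ be the forward crossing with the smallest $a$, and write $a_1<b_1$ for its parameters. Given $e_i$, let $e_{i+1}$ be the forward crossing with the smallest $a$ subject to $a>b_i$. The process stops with $e_1,\dots,e_k$, where $k=0$ is possible. By construction:
\begin{itemize}
\item[$(*)$] Every forward crossing other than $e_1,\dots,e_k$ has its $R$-end in one of the arcs $\sigma((a_i,b_i))$.
\end{itemize}

Now restore the crossings $e_1,\dots,e_k$. Each arc $\sigma([a_i,b_i])$ closes up to a simple closed curve $C_i$, and the remaining pieces of $\sigma$ join to a simple arc $\tau$.

At $e_i$, the strand of $\tau$ runs from the lower left to the upper right, and that of $C_i$ from the lower right to the upper left. As $e_i$ is positive, $\tau$ passes \emph{over} $C_i$. It goes from the left side of $C_i$ to the right side, and this is its only intersection with $C_i$. Consequently $\sigma((b_i,1])$ lies on the right side of $C_i$.

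The remaining traces have two properties.
\begin{itemize}
\item[(i)] If both ends of a trace lie on $\tau$, its $L$-end precedes its $R$-end.
\item[(ii)] If a trace has its $L$-end on $C_i$ and its $R$-end on $\tau\cup C_1\cup\dots\cup C_k$, then the $R$-end lies on some $C_j$ with $j<i$.
\end{itemize}
Property (i) is immediate from $(*)$. For (ii), note that the trace lies on the left side of $C_i$. So its $R$-end is neither on $C_i$ nor on $\sigma((b_i,1])$. The $R$-end thus has parameter less than $a_i$, the crossing is forward, and $(*)$ applies.

\smallskip\noindent
\emph{Step 2. The new diagram.} Close up $\tau$ by a path $\tau'$ which runs backwards very near to $\tau$, over everything it meets. Wherever a trace is attached to $\tau$, keep $\tau'$ on the opposite side. Between two consecutive trace ends of different types, let $\tau'$ change sides once by crossing over $\tau$, at a point away from the $e_i$. Apart from these changes of side, $\tau'$ meets only the curves $C_i$, once each, next to $e_i$.

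Near $e_i$ the curve $C_i$ now has a short underarc, which passes below $\tau$ and $\tau'$. Erase it. The rest of $C_i$ is a simple arc. Close this arc by a path running backwards along it, following the same rule as for $\tau'$, but passing \emph{under} the arc at each change of side.

Finally turn all remaining traces back into positive crossings. We call these the \emph{old} crossings. We have only moved one overarc and $k$ underarcs, so the resulting diagram $D'$ represents $L$.

\smallskip\noindent
\emph{Step 3. Its Seifert graph.} Each of $\tau,C_1,\dots,C_k$ has become a narrow twisted strip with oppositely oriented sides, and these strips are disjoint. Smoothing the crossings of a strip cuts it into a row of thin Seifert circles. So each strip gives a path in $\Gamma(D')$, which we call a \emph{chain}. The other vertices of $\Gamma(D')$ are the circles of the smoothed diagram $K$, and the other edges are the old crossings.

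In a chain with at least one edge, the trace ends at any given vertex all have the same type, and these types $L$ and $R$ alternate along the chain. The signs of the edges alternate as well.

We need the actual signs for the chain of $\tau$. Draw $\tau$ pointing upwards, with an $L$-end followed higher up by an $R$-end. Between them $\tau'$ passes over $\tau$ from the upper left to the lower right, which is a positive crossing. An $R$-end followed by an $L$-end gives a negative crossing. Hence:
\begin{itemize}
\item[(iii)] A subpath of a chain has weight at least $-1$. If its weight is $-1$, one endpoint has type $L$ and the other has type $R$. If moreover it lies in the chain of $\tau$, the $R$-vertex precedes the $L$-vertex along $\tau$.
\end{itemize}

\smallskip\noindent
\emph{Step 4. Cycles.} Let $Z$ be a cycle of $\Gamma(D')$. The chains are disjoint paths, so $Z$ contains $m\ge1$ old edges, each of weight $1$. They cut $Z$ into $m$ pieces, each of which is a single vertex or a subpath of a chain.

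Suppose that $w(Z)\le0$. By (iii), every piece is then a subpath of weight $-1$. So we can orient $Z$ in such a way that every old edge is traversed from its $R$-end to its $L$-end, and every piece from its $L$-vertex to its $R$-vertex.

If $Z$ meets the chain of some $C_i$, take $i$ minimal. An old edge by which $Z$ enters this chain has its $L$-end on $C_i$ and its $R$-end on some chain. This contradicts (ii) and the minimality of $i$.

Therefore all pieces lie in the chain of $\tau$. By (i) each old edge of $Z$ then leads strictly backwards along $\tau$, and by (iii) so does each piece. This is impossible for a cycle. Thus $w(Z)>0$, and $D'$ is cycle-positive.
\end{proof}

Since every diagram of a non-split link is connected, we obtain the following.

\begin{corr}\label{corW}
Every w.s.a.p.\ link $L$ is strongly quasipositive and satisfies $\tilde\chi(L)=\chi(L)$. If $L$ is non-split, then \eqref{main} and the conclusions of Corollary \ref{corP} and Theorem \ref{thKh} hold for $L$. \qed
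\end{corr}

By \eqref{sharp}, the Bennequin inequality is therefore sharp for all w.s.a.p.\ links. For almost positive links, strong quasipositivity is \cite[Theorem A]{FLL}, and \eqref{main} is \cite[Theorem 5]{St}. We have used neither of these results.

\begin{corr}\label{corG}
The genus and the canonical genus of an almost positive knot are equal. \qed
\end{corr}

\section{Some examples and problems}

\subsection{Beyond a single overarc}

For odd positive integers $p,r_1,r_2$, consider the genus one pretzel diagram $(-p,r_1,r_2)$. Its Seifert graph consists of three paths with common endpoints: one with $p$ negative edges, and two with $r_1$ and $r_2$ positive edges. The diagram is cycle-positive exactly when $r_1,r_2>p$.

\begin{exam}
For the $(-3,5,7)$-pretzel knot, the only tight set is the cycle formed by the paths of lengths $3$ and $5$. Theorem \ref{thV} gives $V=t-t^2+O(t^3)$.

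This knot has Alexander polynomial $\Delta=1$, and hence signature zero. It is not w.s.a.p., since non-trivial w.s.a.p.\ links have non-zero signature \cite{IS}. So the middle inclusion in \eqref{hie} is strict. The example also shows that the equality $2\Md\Delta=1-\chi$ of \cite[Theorem 6]{St} does not extend to cycle-positive links, although the skein polynomial part of that theorem does.
\end{exam}

\subsection{Limits of the results}

\begin{exam}
Strong quasipositivity alone is not enough for our theorems. In \cite[\S3]{St} there are strongly quasipositive knots with $(g,\md V)=(4,5)$ and $(2,3)$. By Theorems \ref{thV} and \ref{theq} they are not cycle-positive, and their canonical genus exceeds their genus.

Likewise, \cite[\S6]{BM} contains a strongly quasipositive knot of genus one with $\Kh^{-2,-1}\ne0$. It violates both vanishing statements in Theorem \ref{thKh}(a).
\end{exam}

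\begin{exam}
In Theorem \ref{theq}(d), Khovanov homology cannot be replaced by the Jones polynomial. Suitably mirrored, the knot $10_{132}$ has the same skein and Jones polynomials as the positive $(2,5)$-torus knot. It has a diagram $D$ of genus two, because Morton's bound for the canonical genus is attained by all prime knots up to $13$ crossings (see \cite{FLL}). So $2\md V=1-\chi(D)$ and $\mcf V=1$. But this knot is not quasipositive \cite[\S3]{St}.
\end{exam}

\subsection{Fiberedness and canonical genus}

A non-split positive link is fibered exactly when the coefficient $a$ in Theorem \ref{thV} vanishes \cite{St}. This criterion does not carry over to cycle-positive links.

\begin{exam}
The $(-3,5,5)$-pretzel diagram has two tight sets, both cycles of length $8$, and so $a=0$. The knot has genus one, determinant $5$ and $\md V=1$. It is thus neither a trefoil nor the figure-eight knot, and is not fibered.
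\end{exam}

We do not know whether the skein polynomial does better.

\begin{question}
Is a non-split cycle-positive link fibered if and only if the coefficient of $z^{1-\chi(L)}$ in $P_L$ is the monomial $v^{1-\chi(L)}$?
\end{question}

Question 5 of \cite{St} asks for the least number $k$ of negative crossings in a diagram of a knot whose canonical genus exceeds its genus. Corollary \ref{corG} shows that $k\ge2$. We leave the next case open.

\begin{question}
Does every knot having a diagram with two negative crossings have a canonical surface of minimal genus?
\end{question}

{\small
\begin{thebibliography}{99}

\bibitem{BN} D.~Bar-Natan, \emph{On Khovanov's categorification of the Jones polynomial}, Algebr. Geom. Topol. \textbf{2} (2002), 337--370.

\bibitem{BW} A.~Beliakova and S.~Wehrli, \emph{Categorification of the colored Jones polynomial and Rasmussen invariant of links}, Canad. J. Math. \textbf{60} (2008), 1240--1266.

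\bibitem{Be} D.~Bennequin, \emph{Entrelacements et \'equations de Pfaff}, Ast\'erisque \textbf{107--108} (1983), 87--161.

\bibitem{BM} M.~Borodzik and N.~Manikandan, \emph{HOMFLY-PT homology, positivity and applications via spectral sequence}, arXiv:2612.00361.

\bibitem{FLL} P.~Feller, L.~Lewark and A.~Lobb, \emph{Almost positive links are strongly quasipositive}, Math. Ann. \textbf{385} (2023), 481--510.

\bibitem{Fi} T.~Fiedler, \emph{On the degree of the Jones polynomial}, Topology \textbf{30} (1991), 1--8.

\bibitem{Fr} A.~Frank, \emph{Conservative weightings and ear-decompositions of graphs}, Combinatorica \textbf{13} (1993), 65--81.

\bibitem{IiS} N.~Iida and T.~Suzuki, \emph{Bennequin-sharp links are strongly quasipositive}, arXiv:2611.38740.

\bibitem{Ito} T.~Ito, \emph{Successively almost positive links}, arXiv:2111.14361.

\bibitem{IS} T.~Ito and A.~Stoimenow, \emph{Invariants of weakly successively almost positive links}, arXiv:2208.10728.

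\bibitem{Kato} K.~Kato, \emph{Interior polynomial for signed bipartite graphs and the HOMFLY polynomial}, arXiv:1705.05063.

\bibitem{Ka} L.~H.~Kauffman, \emph{State models and the Jones polynomial}, Topology \textbf{26} (1987), 395--407.

\bibitem{Kh1} M.~Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. \textbf{101} (2000), 359--426.

\bibitem{Kh2} M.~Khovanov, \emph{Patterns in knot cohomology, I}, Experiment. Math. \textbf{12} (2003), 365--374.

\bibitem{LT} W.~B.~R.~Lickorish and M.~B.~Thistlethwaite, \emph{Some links with non-trivial polynomials and their crossing-numbers}, Comment. Math. Helv. \textbf{63} (1988), 527--539.

\bibitem{Mo} H.~R.~Morton, \emph{Seifert circles and knot polynomials}, Math. Proc. Cambridge Philos. Soc. \textbf{99} (1986), 107--109.

\bibitem{MP} K.~Murasugi and J.~H.~Przytycki, \emph{An index of a graph with applications to knot theory}, Mem. Amer. Math. Soc. \textbf{106} (1993), no.~508.

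\bibitem{RW} R.~C.~Read and E.~G.~Whitehead, Jr., \emph{Chromatic polynomials of homeomorphism classes of graphs}, Discrete Math. \textbf{204} (1999), 337--356.

\bibitem{St} A.~Stoimenow, \emph{On polynomials and surfaces of variously positive links}, J. Eur. Math. Soc. \textbf{7} (2005), 477--509; arXiv:math/0202226.

\bibitem{St2} A.~Stoimenow, \emph{Minimal genus of links and fibering of canonical surfaces}, Illinois J. Math. \textbf{59} (2015), 399--448.

\bibitem{St3} A.~Stoimenow, \emph{Realizing strongly quasipositive links and Bennequin surfaces}, Publ. Res. Inst. Math. Sci. \textbf{62} (2026), 245--339.

\bibitem{Tu} V.~Turaev, \emph{Knotoids}, Osaka J. Math. \textbf{49} (2012), 195--223.

\end{thebibliography}
}

\end{document}
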